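\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

\title{Rossi's bound in positive characteristic, up to an additive constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{reduction number, Hilbert coefficients, Sally module, Rossi's conjecture,
generic initial ideal, hyperplane restriction theorem}

\subjclass[2020]{Primary. 13A30, 13D40 Secondary. 13H10, 13P10}

\begin{abstract}
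Let $I$ be an $\m$--primary ideal of a $d$--dimensional Cohen--Macaulay local ring $(A,\m)$ with infinite
residue field, and set $\rho=e_1(I)-e_0(I)+\ell(A/I)$. Rossi's conjecture predicts that the reduction number
$r(I)$ is at most $\rho+1$. Kumashiro proved it for rings containing a field of characteristic zero or
larger than $\rho$. We show that $r(I)\leq \rho+1+d^2$ for rings containing an arbitrary field.
For large $\rho$ the error term is at most $d-1$, and it disappears if the remainder of $\rho$ modulo the
characteristic is at least $d-1$. For all Cohen--Macaulay local rings with infinite residue field,
including those of mixed characteristic, we prove $r(I)\leq d\rho+1$.

The exact form of the conjecture remains open in small and in mixed characteristic.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intr}

Let $(A,\m,k)$ be a Cohen--Macaulay local ring of dimension $d\geq 1$ with infinite residue field, and let $I$ be
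an $\m$--primary ideal. We wish to bound the reduction number of $I$ by its first two Hilbert coefficients and
its colength, with no restriction on the characteristic of $k$.

\subsection{Some numerical invariants of $I$}\label{ss:inv} (See e.g. \cite{BH,V05}.)
An ideal $Q\subset I$ is a {\it reduction} of $I$ if $I^{n+1}=QI^n$ for some $n\geq 0$, and the least such $n$ is
denoted by $r_Q(I)$. Since $k$ is infinite, the minimal reductions of $I$ are the reductions generated by
$d$ elements. The {\it reduction number} of $I$ is
$$r(I):=\min\{\,r_Q(I)\,:\, Q \ \mbox{is a minimal reduction of $I$}\,\}.$$
The {\it Hilbert coefficients} $e_i(I)$ are defined by the identity
$$\ell(A/I^{n+1})=\sum_{i=0}^d(-1)^ie_i(I)\binom{n+d-i}{d-i}\ \ \ \ (n\gg 0).$$
Throughout the paper we write
$$\rho:=e_1(I)-e_0(I)+\ell(A/I).$$
This non--negative integer is the sectional genus of $I$, cf. \cite{Oo}.

Rossi \cite{R} proved that $r_Q(I)\leq \rho+1$ for every minimal reduction $Q$ when $d\leq 2$.
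The statement that this holds in every dimension is known as {\it Rossi's conjecture}, cf.
\cite[Conjecture 1.1]{K}. For the invariant $r(I)$ it contains three questions of increasing strength.

(i) For fixed $d$, is $r(I)$ bounded by a linear function of $\rho$?

(ii) Can this linear function be chosen with slope one?

(iii) Is $r(I)\leq \rho+1$?

\subsection{Earlier results}\label{ss:known} The following facts are the closest to our subject.

\vspace{1mm}

$\bullet$ The conjecture holds if $\rho=0$ \cite{Hu,Oo}, if $\rho=1$ \cite{GNO}, and if the associated graded
ring of $I$ has depth at least $d-2$ \cite[Theorem 4.3]{RV}. Further estimates, which need additional hypotheses
or additional invariants, can be found in \cite{GGHV,MS}.

$\bullet$ Vasconcelos deduced from the theorem of Eakin and Sathaye \cite{ES} a bound for $r(I)$ of order
$d\cdot e_0(I)$, see \cite[Chapter 2]{V05}. It is valid in every characteristic. However, $e_0(I)$ is not
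bounded in terms of $\rho$ and $d$.

$\bullet$ Recently Kumashiro \cite{K} proved the conjecture when $A$ contains a field of characteristic zero or of
characteristic $p>\rho$. He shows that $a^\rho I^2\subset QI^{\rho+1}$ for every $a\in I$ whenever $A$ contains a field,
and then he polarizes this relation, which requires division by $\rho!$.

\vspace{1mm}

If $p\leq \rho$ then polarization may lose almost everything. For instance, if $\rho$ is a power of $p$, then the
$\rho$--th powers of all the linear forms in $Y_1,\ldots,Y_c$ generate only $(Y_1^\rho,\ldots,Y_c^\rho)$.
The resulting estimate is $r_Q(I)\leq c(\rho-1)+2$, where $c+d$ is the number of generators of $I$, and $c$ is not
controlled by $\rho$ and $d$. To our knowledge, for $d\geq 3$ the literature does not answer even question (i) in small
or in mixed characteristic.

\subsection{The new results} The first theorem answers (i) for every Cohen--Macaulay local ring as above.

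\vspace{1mm}

\noindent {\bf Theorem A.} {\it In any characteristic, equal or mixed, $r(I)\leq d\rho+1$.}

\vspace{1mm}

The main result answers (ii) for every such ring which contains a field.

\vspace{1mm}

\noindent {\bf Theorem B.} {\it If $A$ contains a field, then
$$r(I)\leq e_1(I)-e_0(I)+\ell(A/I)+1+d^2.$$}

The value $r(I)=\rho+1$ occurs for all $d$ and $\rho$ (Example \ref{ex:sharp}). Hence the slope is optimal.
For large $\rho$ the error term is smaller, and often it is absent.

\vspace{1mm}

\noindent {\bf Theorem C.} {\it Assume that $A$ contains a field of characteristic $p>0$, and let
$\bar\rho\in\{0,\ldots,p-1\}$ be the remainder of $\rho$ modulo $p$. If $\max\{\rho,p\}\geq d(d+1)^2$, then
$$r(I)\leq \rho+\max\{1,\,d-\bar\rho\}.$$
In particular, if in addition $\bar\rho\geq d-1$, then Rossi's bound $r(I)\leq\rho+1$ holds.}

\vspace{1mm}

Finally, we obtain a linear bound which is valid for all minimal reductions.

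\vspace{1mm}

\noindent {\bf Theorem D.} {\it If $A$ contains a field, then $r_Q(I)\leq 4d\rho+1$ for every minimal reduction $Q$.}

\vspace{1mm}

These results fall short of the full conjecture in three respects. The additive error is removed only
in the cases listed in Theorem C. The slope one is obtained for $r(I)$, but not for every $r_Q(I)$.
In mixed characteristic we obtain only the slope $d$.

\subsection{} The proofs rest on the following observation. A monomial which survives modulo a {\it general}
reduction forces the existence of many independent elements in the Sally module, and their number grows if the
monomial is spread over several variables. On the other hand, the Hilbert function of the Sally module is bounded
in terms of $\rho$. Hence, for large $\rho$, a surviving monomial of degree about $\rho$ is nearly a pure power,
and pure powers need no polarization.

The relation for pure powers is Kumashiro's \cite{K}. Bounding reduction numbers by counting generators goes back to
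Eakin and Sathaye \cite{ES}. Their theorem was reproved via Borel--fixed ideals by Hoa and Trung \cite{HT}, and via
Green's restriction theorem by Caviglia \cite{C}. We use both of these tools, applied to a colon ideal of the generic
initial ideal. This choice removes the dependence on the number of generators of $I$.

\section{Preliminaries}\label{s:prel}

\subsection{The fibre cone}\label{ss:fibre}
Let $G:=\bigoplus_{n\geq 0}I^n/\m I^n$ be the fibre cone of $I$. It is a standard graded $k$--algebra of dimension $d$.
Elements $x_1,\ldots,x_d\in I$ generate a minimal reduction $Q$ if and only if their classes in $G_1$ form a system
of parameters of $G$. We write $QG$ for the ideal generated by these classes. By Nakayama's lemma
\begin{equation}\label{eq:top}
(G/QG)_n\not=0 \ \ \Leftrightarrow \ \ 0\leq n\leq r_Q(I).
\end{equation}

\subsection{The Sally module}\label{ss:sally}
Fix a minimal reduction $Q=(x_1,\ldots,x_d)$. The Sally module, introduced in \cite{V94}, is
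$$S=\bigoplus_{n\geq 0}S_n,\ \ \ \ S_n:=I^{n+1}/Q^nI.$$
It is a graded module over $A[X]=A[X_1,\ldots,X_d]$, where $X_i$ has degree one and acts as multiplication by $x_i$.
Note that $S_0=0$. When $A$ has a coefficient field, the next lemma is essentially contained in
\cite[Propositions 2.6 and 2.8]{K}. We need it without that assumption.

\begin{lemma}\label{lem:sally}
The module $S$ has a finite filtration by graded $A[X]$--submodules with exactly $\rho$ non--zero quotients.
Each of them has the form $J(-i)$, where $i\geq 0$ and $J$ is a non--zero homogeneous ideal of $k[X]$.
In particular, $X_1$ is a non--zero--divisor on $S$, and
\begin{equation}\label{eq:sally}
\ell(S_n)\leq \rho\binom{n+d-1}{d-1}\ \ \ \mbox{for every $n\geq 0$}.
\end{equation}
\end{lemma}

\begin{proof}
Set $Q^n:=A$ for $n\leq 0$. For $h\geq 0$ consider the graded $A[X]$--module
$$L^h:=\bigoplus_{n\geq 0}Q^{n-h}/Q^nI.$$
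Since $x_1,\ldots,x_d$ is a regular sequence, $\bigoplus_{n\geq0} Q^n/Q^{n+1}\simeq (A/Q)[X]$. Therefore
$$L^0\simeq (A/I)[X]\ \ \ \mbox{and}\ \ \ L^h/L^{h-1}\simeq (A/Q)[X](-h)\ \ \ (h\geq 1).$$
Using composition series of $A/I$ and $A/Q$ we obtain a finite filtration of $L^h$ with quotients of the form
$k[X](-i)$, $i\geq 0$. For $h=r_Q(I)$ we have $I^{n+1}\subset Q^{n-h}$ for all $n$, that is, $S\subset L^h$.
The non--zero quotients of the induced filtration of $S$ have the required form.

The Hilbert function of each of them is at most $\binom{n+d-1}{d-1}$, and it is asymptotic to this number as
$n\to\infty$. On the other hand,
$$\ell(A/Q^nI)=e_0(I)\binom{n+d-1}{d}+\ell(A/I)\binom{n+d-1}{d-1}.$$
Subtracting $\ell(A/I^{n+1})$ we see that $\ell(S_n)/\binom{n+d-1}{d-1}$ tends to $\rho$.
Hence the number of non--zero quotients is $\rho$.
\end{proof}

\subsection{The Cayley--Hamilton relation}\label{ss:CH}
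The next result and its proof are due to Kumashiro. We include the short argument for completeness.
For an earlier application of the Cayley--Hamilton theorem to reduction numbers see \cite{V96}.

\begin{proposition}\label{prop:K} \cite[Proposition 3.2]{K}
If $A$ contains a field, then $a^\rho I^2\subset QI^{\rho+1}$ for every $a\in I$ and every minimal reduction $Q$.
\end{proposition}

\begin{proof}
The inclusion can be checked after completion, hence we may assume that $k\subset A$ is a coefficient field.
By Lemma \ref{lem:sally} and its proof, $S$ is a graded submodule of rank $\rho$ of the finitely generated graded
free $k[X]$--module $L^h$. By freeness, the inclusion $L^h\subset \bigoplus_{n\geq0} A/Q^nI$ lifts to a graded
$k[X]$--linear map $\sigma:L^h\to\bigoplus_{n\geq 0} A$.

For $s\in S_n$ we have $\sigma(s)\in I^{n+1}$. Let $\delta(s)\in S_{n+1}$ be the class of $a\sigma(s)$.
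Then $\delta$ is a $k[X]$--linear endomorphism of $S$ of degree one. On
$$S/(X)S=\bigoplus_{n\geq 1}I^{n+1}/QI^n$$
it induces multiplication by $a$. Since $S$ is finitely generated, the eigenvalues of $\delta$ on $S\otimes k(X)$
are integral over $k[X]$. Hence the characteristic polynomial has coefficients in $k[X]$. As $S$ is torsion free,
this polynomial annihilates $\delta$ on $S$. The homogeneous part of degree $\rho$ of this identity reads
$\delta^\rho+c_1\delta^{\rho-1}+\cdots+c_\rho=0$ with $c_i\in k[X]_i$. Thus $\delta^\rho$ vanishes on $S/(X)S$.
Applying this to $I^2/QI$ gives the statement.
\end{proof}

\subsection{Standard monomials}\label{ss:standard}
Choose a basis $Y_1,\ldots,Y_c,X_1,\ldots,X_d$ of $G_1$, in which $X_1,\ldots,X_d$ are the classes of generators of a
minimal reduction $Q$. It gives a presentation $G=P/\fa$ with $P:=k[Y,X]$.
The {\it $Y$--degree} of a monomial is its total degree in $Y_1,\ldots,Y_c$. A {\it $Y$--monomial} is a
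monomial $Y^\nu=\prod_iY_i^{\nu_i}$, and we write $|\nu|=\sum_i\nu_i$.

We order the monomials of $P$ first by degree, then by $Y$--degree, and then lexicographically with
$Y_1>\cdots>Y_c>X_1>\cdots>X_d$. In the first two steps the larger value wins.
Let $\fb$ be the initial ideal of $\fa$. The monomials outside $\fb$ are called {\it standard}.
They form a basis of $G$, and every divisor of a standard monomial is standard.

\begin{lemma}\label{lem:standard} With these notations the following hold.

(a) The standard $Y$--monomials form a basis of $G/QG$.

(b) For $n\geq 0$ there are at most $\rho\binom{n+d}{d-1}$ standard monomials of degree $n+2$ whose $Y$--degree
is at least two.

(c) Assume that $A$ contains a field. Let $u$ be a $Y$--monomial of degree two, and assume that $uY^\nu$ is standard.
Then $\nu_i\leq \rho-1$ for all $i$. If moreover the characteristic is $p>0$ and $|\nu|\geq \rho$, then
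$\nu_i\leq \rho-\bar\rho-1$ for all $i$.
\end{lemma}

\begin{proof}
Modulo $\fa$, every monomial $w$ is a linear combination of standard monomials of the same degree which are
not larger than $w$. Their $Y$--degrees do not exceed that of $w$. Hence, for $0\leq h\leq n$, the standard monomials
of degree $n$ and of $Y$--degree $\leq h$ form a basis of the subspace $k[X]_{n-h}\cdot G_h$ of $G_n$.

The choice $h=n-1$ gives {\it (a)}. The choice $h=1$ shows that the monomials in {\it (b)} form a basis of
$I^{n+2}/(Q^{n+1}I+\m I^{n+2})$. This is a quotient of $S_{n+1}$, hence {\it (b)} follows from (\ref{eq:sally}).

In the situation of {\it (c)}, Proposition \ref{prop:K} gives $(\sum_i\lambda_iY_i)^\rho u\in QG$ for every
$\lambda\in k^c$. Since $k$ is infinite,
$$\frac{\rho!}{\alpha_1!\cdots\alpha_c!}\cdot uY^\alpha\in QG\ \ \ \mbox{whenever $|\alpha|=\rho$}.$$
By {\it (a)}, if this multinomial coefficient is non--zero in $k$, then $uY^\alpha$ is not standard.
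Taking $Y^\alpha=Y_i^\rho$ we get the first assertion.

Suppose next that $|\nu|\geq\rho$ and $\nu_i\geq\rho-\bar\rho$ for some $i$. Then $Y^\nu$ has a divisor $Y^\alpha$ with
$|\alpha|=\rho$ and $\alpha_i\geq\rho-\bar\rho$. The corresponding multinomial coefficient divides $\rho!/\alpha_i!$.
This is a product of integers from the interval $(\rho-\bar\rho,\rho]$, hence it is prime to $p$.
Thus the divisor $uY^\alpha$ of $uY^\nu$ is not standard, a contradiction.
\end{proof}

\subsection{General bases}\label{ss:general}
We use the theorem of Galligo and Bayer--Stillman \cite[Theorems 15.18 and 15.20]{E}. It says that over an infinite
field of any characteristic, for any monomial order, the initial ideal of a homogeneous ideal in general coordinates is
Borel--fixed. That is, it is preserved by every substitution which adds to each variable a linear combination of
larger variables.

Hence, for all the bases of $G_1$ in a non--empty Zariski open set, $X_1,\ldots,X_d$ is a system of parameters of $G$
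and $\fb$ is preserved by all the automorphisms
\begin{equation}\label{eq:unip}
Y_i\mapsto Y_i,\ \ \ \ X_j\mapsto X_j+\textstyle{\sum_i}\lambda_{ji}Y_i\ \ \ \ (\lambda_{ji}\in k).
\end{equation}
We call such a basis {\it general}.

\subsection{Green's restriction theorem}\label{ss:green}
Fix $n\geq 1$. Every integer $a>0$ has a unique Macaulay expansion
$$a=\binom{m_n}{n}+\cdots+\binom{m_t}{t},\ \ \ \ m_n>\cdots>m_t\geq t\geq 1.$$
Set $a_{\langle n\rangle}:=\sum_{i=t}^n\binom{m_i-1}{i}$ and $0_{\langle n\rangle}:=0$.
The function $a\mapsto a_{\langle n\rangle}$ is non--decreasing \cite[Lemma 4.2.11]{BH}. Moreover,
\begin{equation}\label{eq:strict}
(a-1)_{\langle n\rangle}=a_{\langle n\rangle}-1\ \ \ \mbox{if $m_t>t$}.
\end{equation}
Indeed, the expansion of $a-1$ is obtained by replacing the last term by $\sum_{i=1}^t\binom{m_t-t-1+i}{i}$, and
$\sum_{i=1}^t\binom{m_t-t-2+i}{i}=\binom{m_t-1}{t}-1$.

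\begin{theorem}\label{th:green} \cite{G}, \cite[Theorem 4.2.12]{BH}
Let $B$ be a standard graded algebra over an infinite field of any characteristic, and let $n\geq 1$.
Then $\dim (B/fB)_n\leq (\dim B_n)_{\langle n\rangle}$ for a general linear form $f$.
\end{theorem}

We will apply it in the following iterated form.

\begin{corollary}\label{cor:green}
Let $0\leq j\leq n$. If $\dim B_n<\sum_{i=0}^j\binom{n-i+d}{d}$, then there exist linear forms $f_1,\ldots,f_d$
such that $\dim (B/(f_1,\ldots,f_d))_n\leq j$.
\end{corollary}

\begin{proof}
The case $n=0$ is trivial. For $n\geq 1$ and $s\geq 0$ set $E_s:=\sum_{i=0}^j\binom{n-i+s}{s}$.
The Macaulay expansion of $E_s$ is $\sum_{i=n-j}^n\binom{i+s}{i}$ if $j<n$, and it is $\binom{n+s+1}{n}$ if $j=n$.
In both cases, for $s\geq 1$ we have $(E_s)_{\langle n\rangle}=E_{s-1}$, and (\ref{eq:strict}) applies to $E_s$.
Thus $a<E_s$ implies $a_{\langle n\rangle}<E_{s-1}$. Now apply Theorem \ref{th:green} $d$ times, and note that $E_0=j+1$.
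\end{proof}

\section{The possible standard monomials}\label{s:monomials}

\subsection{Divisors of a monomial}
A monomial which is far from being a pure power has many divisors of a given degree.

\begin{lemma}\label{lem:divisors}
Let $N=|\nu|$, and let $j,n$ be integers such that
\begin{equation}\label{eq:adm}
0\leq j\leq n\leq N-j\ \ \ \ \mbox{and}\ \ \ \ \nu_i\leq N-j\ \ \mbox{for all $i$}.
\end{equation}
Then $Y^\nu$ has at least $j+1$ divisors of degree $n$.
\end{lemma}

\begin{proof}
Write $Y^\nu=Y_{w_1}\cdots Y_{w_N}$ with $w_1\leq\cdots\leq w_N$. No index occurs more than $N-j$ times, hence
$w_s<w_{N-j+s}$ for $1\leq s\leq j$. For $0\leq t\leq j$ consider
$$D_t:=\prod_{s=t+1}^{n}Y_{w_s}\cdot\prod_{s=1}^tY_{w_{N-j+s}}.$$
Since $n\leq N-j$, the two products use disjoint sets of positions. Hence $D_t$ is a divisor of $Y^\nu$ of degree $n$.
The sum of the indices of its factors increases strictly with $t$, so $D_0,\ldots,D_j$ are distinct.
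\end{proof}

\subsection{The main inequality}
In this subsection $A$ is not required to contain a field.

\begin{proposition}\label{prop:main}
Fix a general basis of $G_1$. Let $u$ be a $Y$--monomial of degree two, and assume that $uY^\nu$ is standard.
If $N=|\nu|$, $j$ and $n$ satisfy (\ref{eq:adm}), then
\begin{equation}\label{eq:main}
\sum_{i=0}^j\binom{n-i+d}{d}\leq\rho\binom{n+d}{d-1}.
\end{equation}
\end{proposition}

\begin{proof}
Consider the standard graded algebra $B:=P/(\fb:u)$. The monomials $w$ for which $uw$ is standard form a basis of $B$.
Each product $uw$ has $Y$--degree at least two. Therefore, by Lemma \ref{lem:standard}{\it (b)},
\begin{equation}\label{eq:upper}
\dim B_n\leq\rho\binom{n+d}{d-1}.
\end{equation}
Since $\fb:u$ is a monomial ideal, the $Y$--monomials among these $w$ form a basis of $B/(X)B$. They include all the
divisors of $Y^\nu$. Hence, by Lemma \ref{lem:divisors},
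\begin{equation}\label{eq:lower}
\dim (B/(X)B)_n\geq j+1.
\end{equation}

Suppose that (\ref{eq:main}) fails. By (\ref{eq:upper}) and Corollary \ref{cor:green} there are
$f_1,\ldots,f_d\in P_1$ with
$$\dim (B/(f_1,\ldots,f_d)B)_n\leq j.$$
This is an open condition on $(f_1,\ldots,f_d)$. Thus we may assume that the $d\times d$ matrix of the
$X$--coefficients of these forms is invertible. Then $(f_1,\ldots,f_d)$ is the image of the ideal $(X)$ under
one of the automorphisms (\ref{eq:unip}).

This automorphism preserves $\fb$ and fixes $u$, hence it preserves $\fb:u$ as well. It follows that
$B/(f_1,\ldots,f_d)B\simeq B/(X)B$ as graded algebras. This contradicts (\ref{eq:lower}).
\end{proof}

\subsection{} We record three numerical consequences.

\begin{corollary}\label{cor:num}
In the situation of Proposition \ref{prop:main} one has $\rho\geq 1$, and the following hold.

(1) $N+1\leq d\rho$.

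(2) If $j=n$, then $(n+1)(n+d+1)\leq d(d+1)\rho$.

(3) For all $j$ and $n$ as in (\ref{eq:adm}),
$$\frac{n+1}{d\rho}\leq\frac{1}{j+1}+\frac{d}{n+d+1}.$$
\end{corollary}

\begin{proof}
The pair $(j,n)=(0,N)$ always satisfies (\ref{eq:adm}), and
$\binom{n+d}{d}=\frac{n+1}{d}\binom{n+d}{d-1}$. This gives {\it (1)}, and also $\rho\geq 1$.

Set $M:=n+d+1$. The left hand side of (\ref{eq:main}) equals
$$\binom{M}{d+1}-\binom{M-j-1}{d+1}=(1-\theta)\binom{M}{d+1},\ \ \ \mbox{where}\ \
\theta:=\prod_{s=0}^d\Big(1-\frac{j+1}{M-s}\Big).$$
Hence (\ref{eq:main}) can be rewritten as
\begin{equation}\label{eq:theta}
(1-\theta)\,\frac{(n+1)M}{d(d+1)}\leq\rho.
\end{equation}
If $j=n$ then $\theta=0$, and we get {\it (2)}.

In general, all the factors of $\theta$ are non--negative, because $j\leq n$. Set $z:=(j+1)/M$. Since
$(1-z)^d\leq 1/(1+dz)$, we have $\theta\leq(1-z)^{d+1}\leq (1-z)/(1+dz)$. Thus $1-\theta\geq (d+1)z/(1+dz)$,
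and (\ref{eq:theta}) gives
$$\frac{n+1}{d\rho}\leq\frac{1+dz}{Mz}=\frac1{j+1}+\frac dM.\qedhere$$
\end{proof}

\section{Bounds for $r(I)$}\label{s:bounds}

\subsection{Arbitrary Cohen--Macaulay rings}\label{ss:setup}
Write $r:=r(I)$, and fix a general basis of $G_1$, cf. \ref{ss:general}. The corresponding minimal reduction
satisfies $r_Q(I)\geq r$. Hence, by (\ref{eq:top}) and Lemma \ref{lem:standard}{\it (a)}, there exists a standard
$Y$--monomial of degree $r$. If $r\geq 2$, we write it as
\begin{equation}\label{eq:mon}
uY^\nu,\ \ \ \ \deg u=2,\ \ \ \ N:=|\nu|=r-2.
\end{equation}
This notation is kept throughout the section.

\begin{theorem}[Theorem A]\label{th:A}
One has $r(I)\leq d\rho+1$.
\end{theorem}

\begin{proof}
If $r\leq 1$, use $\rho\geq 0$. Otherwise, Corollary \ref{cor:num}{\it (1)} applied to (\ref{eq:mon}) gives
$r-1\leq d\rho$.
\end{proof}

\subsection{Rings containing a field}

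\begin{theorem}[Theorem B]\label{th:B}
If $A$ contains a field, then $r(I)\leq\rho+1+d^2$.
\end{theorem}

\begin{proof}
Set $h:=r-\rho$. We may assume that $h\geq 2$. Then $r\geq 2$, so the monomial (\ref{eq:mon}) exists and $\rho\geq 1$.
We have $N=\rho+h-2$, and by Lemma \ref{lem:standard}{\it (c)}
\begin{equation}\label{eq:exp}
\nu_i\leq\rho-1\ \ \ \mbox{for all $i$}.
\end{equation}

First, assume that $h\leq\rho$. Take $j=h-1$ and $n=N-j=\rho-1$. By (\ref{eq:exp}) the conditions (\ref{eq:adm}) hold.
Corollary \ref{cor:num}{\it (3)} gives
$$\frac1d\leq\frac1h+\frac{d}{\rho+d}\leq\frac1h+\frac{d}{h+d}.$$
Clearing the denominators we obtain $h^2\leq d^2(h+1)$. Since $h-1<h^2/(h+1)$, it follows that $h\leq d^2$.

Second, assume that $h>\rho$. Then $N\geq 2\rho-1$. Take $j=n=\lfloor N/2\rfloor$. Since
$N-j=\lceil N/2\rceil\geq\rho$, the conditions (\ref{eq:adm}) hold again. Set $y:=n+1$. Then $r=N+2\leq 2y+1$, while
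Corollary \ref{cor:num}{\it (2)} gives $d(d+1)\rho\geq y(y+d)$. Therefore
$$h\leq 2y+1-\frac{y(y+d)}{d(d+1)}=1+\frac{y(2d^2+d-y)}{d(d+1)}
\leq 1+\frac{(2d^2+d)^2}{4d(d+1)}=1+d^2+\frac{d}{4(d+1)}.$$
As $h$ is an integer, $h\leq 1+d^2$.
\end{proof}

\begin{remark}\label{rem:mixed}
The field contained in $A$ was used only through (\ref{eq:exp}). Hence the same bound holds in mixed characteristic
for every ideal $I$ such that $a^\rho I^2\subset QI^{\rho+1}$ for all $a\in I$ and a general minimal reduction $Q$.
We do not know whether this relation is always true in that setting.
\end{remark}

\subsection{Large sectional genus}
If $\rho$ is large compared with $d$, then in the monomial (\ref{eq:mon}) all but a few factors coincide.
For such monomials a small part of the polarization identity is enough.

\begin{theorem}[Theorem C]\label{th:C}
Assume that $A$ contains a field of characteristic $p>0$ and that $\max\{\rho,p\}\geq d(d+1)^2$. Then
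$r(I)\leq\rho+\max\{1,d-\bar\rho\}$.
\end{theorem}

\begin{proof}
Suppose that $r>\rho+\max\{1,d-\bar\rho\}$. Then in (\ref{eq:mon}) we have $N\geq\rho$ and $N\geq\rho-\bar\rho-1+d$.
Hence, by Lemma \ref{lem:standard}{\it (c)},
\begin{equation}\label{eq:exp2}
\nu_i\leq\rho-\bar\rho-1\leq N-d\ \ \ \mbox{for all $i$}.
\end{equation}
If $\rho<p$, then $\bar\rho=\rho$ and (\ref{eq:exp2}) is absurd (this is the case covered by \cite{K}).
Thus $\rho\geq p$, and the assumption reads $\rho\geq d(d+1)^2$.

Take $j=d$ and $n=N-d$. Then $n\geq\rho-d\geq d$, so the conditions (\ref{eq:adm}) hold by (\ref{eq:exp2}).
Corollary \ref{cor:num}{\it (3)} and $n\geq \rho-d$ give
$$\frac{\rho-d+1}{d\rho}\leq\frac{1}{d+1}+\frac{d}{\rho+1}.$$
Therefore
$$\frac{1}{d(d+1)}\leq\frac{d-1}{d\rho}+\frac{d}{\rho+1}<\frac{d+1}{\rho}.$$
This means that $\rho<d(d+1)^2$, a contradiction.
\end{proof}

The following standard family of monomial curves shows that the coefficient of $\rho$ in Theorems \ref{th:B} and
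\ref{th:C} cannot be lowered.

\begin{example}\label{ex:sharp}
Let $k$ be any infinite field and $e\geq 2$. Consider
$$A_1=k+kt^e+kt^{e+1}+t^{2e}k[[t]]\subset k[[t]],$$
with maximal ideal $\m_1$. For $n\geq 1$ the orders of the non--zero elements of $\m_1^n$ are $ne,\ldots,ne+n$ and all the
integers $\geq (n+1)e$. Hence $\m_1^{n+1}=t^e\m_1^n$ exactly when $n\geq e-1$. For any minimal reduction $(x)$ one has
$\ell(\m_1^{n+1}/x\m_1^n)=e-\ell(\m_1^n/\m_1^{n+1})$, which does not depend on $x$. Thus $r(\m_1)=e-1$.

For $n\geq e-1$ we have $\m_1^n=t^{ne}k[[t]]$, so $\ell(A_1/\m_1^n)=ne-(2e-3)$. Therefore $e_0=e$, $e_1=2e-3$ and
$\rho=e-2$, that is, $r(\m_1)=\rho+1$.

Adjoining a power series variable $Z$ changes neither $e_0$ nor $e_1$ of the maximal ideal, and it replaces $G$ by $G[Z]$.
Every linear system of parameters of $G[Z]$ contains a form which involves $Z$, and this form can be used to eliminate $Z$.
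Hence the reduction number does not change either. In this way $r(I)=\rho+1$ is realized for every $d\geq 1$ and
$\rho\geq 0$.
\end{example}

\section{A bound for all minimal reductions}\label{s:all}

\subsection{} For a special reduction the ideal $\fb$ need not be Borel--fixed, so Proposition \ref{prop:main} is not
available. Instead, we count the divisors of a standard monomial in all degrees at once.

\begin{theorem}[Theorem D]\label{th:D}
Assume that $A$ contains a field, and let $Q$ be any minimal reduction of $I$. Then $r_Q(I)\leq\rho+1$ if
$\rho\leq 1$, and $r_Q(I)\leq 4d(\rho-1)+1$ if $\rho\geq 2$.
\end{theorem}

\begin{proof}
The known cases $\rho\leq 1$ follow at once from Proposition \ref{prop:K}. Let $\rho\geq 2$, set $N:=4d(\rho-1)$, and
suppose that $r_Q(I)\geq N+2$. Choose any basis of $G_1$ as in \ref{ss:standard} for the given $Q$.
By (\ref{eq:top}) and Lemma \ref{lem:standard} there is a standard monomial $uY^\nu$, where $u$ is a $Y$--monomial of
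degree two, $|\nu|=N$, and $\nu_i\leq\rho-1$ for all $i$.

As $Y^\alpha$ runs over the divisors of $Y^\nu$, the monomials $uY^\alpha$ are linearly independent in $G/QG$, and their
degrees lie between $2$ and $N+2$. For $n\geq 1$ the space $(G/QG)_{n+1}$ is a quotient of
$S_n/X_1S_{n-1}=I^{n+1}/(Q^nI+x_1I^n)$. Hence Lemma \ref{lem:sally} gives
\begin{equation}\label{eq:allQ}
\prod_i(\nu_i+1)\leq\sum_{n=1}^{N+1}\big(\ell(S_n)-\ell(S_{n-1})\big)=\ell(S_{N+1})\leq\rho\binom{N+d}{d-1}.
\end{equation}

By the concavity of the logarithm, $s+1\geq\rho^{s/(\rho-1)}$ for $0\leq s\leq\rho-1$. Thus the left hand side of
(\ref{eq:allQ}) is at least $\rho^{N/(\rho-1)}=\rho^{4d}$. On the other hand, using $d\rho<N+1$ and $d!\geq (d/3)^d$,
$$\rho\binom{N+d}{d-1}=\frac{d\rho}{N+1}\binom{N+d}{d}<\Big(\frac{3(N+d)}{d}\Big)^d=(12\rho-9)^d.$$
Since $12\rho-9\leq\rho^4$ for $\rho\geq 2$, this contradicts (\ref{eq:allQ}).
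\end{proof}

\end{document}
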